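# Jet Production in Deep Inelastic Electron-Photon Scattering in Next-to-Next-to-Leading Order QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cross section for jet production in deep inelastic electron-photon scattering is derived in next-to-next-to-leading order QCD. The result covers the direct and the resolved component of the real photon, all polarizations of the virtual photon and any infrared safe jet definition. The usual slicing cut is replaced by a weight built from the transverse energy-energy correlation. The two-body cross section is then obtained in closed form, without any numerically determined soft or jet function, and the remainder is a three-jet cross section of next-to-leading order. Several analytical checks are given. No numerical results are presented.

## 1 Introduction

Single-tag events at an $e^+e^-$ collider probe a quasi-real photon with a photon of large virtuality $Q^2$. The real photon enters the production of jets either as a whole (direct component) or through its partons (resolved component). Pötter [1] calculated the direct component in next-to-leading order (NLO), ${\cal O}(\alpha^2\alpha_s)$, and combined it with the resolved matrix elements of Graudenz [2]. His result is the sum of an analytical two-body term and a finite three-body term, separated by a slicing cut.

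The resolved subprocesses are those of dijet production in $ep$ scattering. They have since been computed numerically in next-to-next-to-leading order (NNLO) [3]. The direct component, which was found to dominate in [1], has to our knowledge remained at NLO. Recent work on jets from real photons is also at that order [4]. The direct component cannot be read off from the gluon-initiated cross section, because at ${\cal O}(\alpha^2\alpha_s^2)$ it has non-Abelian terms of its own. It also contains a new collinear singularity, in which the photon turns into a gluon.

Slicing methods have meanwhile been extended to NNLO. With $N$-jettiness [5], the two-loop soft function for three coloured partons is obtained by numerical integration [6]. The method closest to ours generalizes $q_T$ slicing [7] by cutting on the azimuthal decorrelation of recoil-free jet axes [8]. It requires two-loop jet functions for these axes. In a recent application to deep inelastic scattering, the two constants for the gluon jet were unknown and were approximated by rescaled energy correlation jet functions [9].

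In this paper we extend the result of [1] to NNLO, for both components. We do not impose a cut. Each event is shared between the two-body and the three-body term according to its transverse energy-energy correlation [10]. For this weight the energy correlation jet functions are exact, and the whole two-body term can be written down analytically. We know of no other NNLO slicing scheme for jets with three coloured Born partons that has this property.

The back-to-back limit of the correlation was factorized for hadron collisions by Gao, Li, Moult and Zhu [11], whose steps we follow. Its use for slicing arbitrary observables generalizes the sum rules that connect the energy correlation with the total $e^+e^-$ cross section [12, 13]. We take the two-loop amplitudes and the two-loop transverse-momentum dependent (TMD) functions of quarks and gluons from the literature. What is new is the slicing scheme, its extension to a point-like photon, and the resulting cross section, eqs. (24)–(28).

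Section 2 fixes the notation and lists the leading order (LO) channels. The NNLO cross section is derived in section 3 and checked in section 4. Section 5 summarizes, and the appendix collects the explicit functions.

## 2 Leading Order Cross Sections

### 2.1 General Structure of the Cross Sections

We consider $e(l)+\gamma(p)\to e(l')+\text{jets}+X$, with $q=l-l'$ and $Q^2=-q^2$. As in [1], the real photon is unpolarized and has the Weizsäcker-Williams spectrum $f_{\gamma/e}$. The virtual photon is point-like, and the $N_F$ quark flavours are massless. Transverse momenta and azimuths refer to the $\gamma^*\gamma$ axis in the hadronic centre-of-mass system (c.m.s.).

An observable is a bounded function $O$ of $l'$ and of the parton momenta. We require it to be infrared and collinear safe and continuous at almost every Born configuration. It must vanish unless $Q^2$ and $E_T=\sum_ip_{Ti}$ exceed fixed positive values. Binned single-jet and dijet cross sections for an infrared safe algorithm are of this type. The cross section is

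$$
\sigma[O]=\int dy\,f_{\gamma/e}(y)\Big\{\hat\sigma_\gamma[O]+\sum_{j=q,\bar q,g}\int dx\,f_j(x,\mu)\,\hat\sigma_j[O]\Big\}. \tag{1}
$$

We use the $\overline{\rm MS}$ scheme with a common scale $\mu$, and write $a=\alpha_s(\mu)/4\pi$ and $a_e=\alpha/4\pi$. The parton distributions of the photon obey

$$
\frac{df_c}{d\ln\mu^2}=\sum_j\big(aP^{(0)}_{cj}+a^2P^{(1)}_{cj}\big)\otimes f_j+a_e\big(P^{(0)}_{c\gamma}+aP^{(1)}_{c\gamma}\big)+\dots \tag{2}
$$

They count as $\alpha/\alpha_s$. NNLO therefore means ${\cal O}(\alpha^2\alpha_s^2)$ for the direct subprocesses and ${\cal O}(\alpha\alpha_s^3)$ for the resolved ones.

### 2.2 Results in Leading Order

We label the Born channels by the incoming particle $c$, which has momentum $p_0=xp$. The outgoing momenta are $p_1$ and $p_2$. With $s=(p_0+q)^2$, $t=(p_0-p_1)^2$ and $u=(p_0-p_2)^2$, the jets have $p_T^2=stu/(s+Q^2)^2$. To the three legs we assign the scales

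$$
\Omega_0=\frac{tu}{s},\qquad \Omega_1=\frac{st}{u},\qquad \Omega_2=\frac{su}{t}. \tag{3}
$$

Let $C_i=C_F,\,C_A,\,0$ be the colour charge of a quark, gluon or photon leg, and let $\gamma^i=a\gamma_0^i+a^2\gamma_1^i$ be its anomalous dimension. We shall need the sums

$$
A=\sum_iC_i,\qquad B=\sum_iC_i\ln\frac{\Omega_i}{\mu^2},\qquad G=\sum_i\gamma^i=aG_0+a^2G_1 . \tag{4}
$$

| $c$ | process | $A$ | $B$ |
|---|---|---|---|
| $\gamma$ | $\gamma^*\gamma\to q(p_1)\bar q(p_2)$ | $2C_F$ | $2C_F\ln\frac{s}{\mu^2}$ |
| $g$ | $\gamma^*g\to q(p_1)\bar q(p_2)$ | $2C_F+C_A$ | $2C_F\ln\frac{s}{\mu^2}+C_A\ln\frac{tu}{s\mu^2}$ |
| $q,\bar q$ | $\gamma^*q\to g(p_1)q(p_2)$ | $2C_F+C_A$ | $2C_F\ln\frac{-u}{\mu^2}+C_A\ln\frac{st}{u\mu^2}$ |

We denote by $H_c^{(0)}$ the squared Born amplitude, averaged over initial states and summed over final states and flavours. It includes the lepton current. The transverse and longitudinal polarizations of the virtual photon are thus kept together with their interference.

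The momenta $\vec p_0,\vec p_1,\vec p_2$ span the event plane. The channels $c=q,\bar q,g$ contain one gluon, which can be polarized in this plane or normal to it. We write $H_c=H_c^\parallel+H_c^\perp$ and define $H'_c=H_c^\parallel-H_c^\perp$. The Born terms are given in the appendix.

## 3 Next-to-Next-to-Leading Order Cross Sections

### 3.1 Virtual Corrections up to Two Loops

The helicity amplitudes for $c=q,\bar q,g$ are known to two loops in deep inelastic kinematics [14]. For $c=\gamma$ we use the two-loop amplitudes of [15], which couple a quark pair to a real photon and a vector boson. They include the graphs in which both bosons attach to a closed quark loop.

The amplitudes of [15] are given for $s>0$, $t,u<0$ and $q^2>0$. Every Feynman integral is analytic when $s$, $t$ and $u$ have positive imaginary parts. The reason is that its Feynman-parameter denominator is a combination of $s$, $t$, $u$ and $q^2=s+t+u$ with coefficients of one sign. Our region is therefore reached by moving $q^2$ to $-Q^2$ through the upper half plane at fixed $s$ and $t$. The continuation of the polylogarithms that occur is worked out in [16].

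In $d=4-2\epsilon$ dimensions, the poles of a renormalized amplitude ${\cal M}_c$ are contained in a factor $Z_c$ [17]:

$$
\ln Z_c=a\Big(-\frac{A}{\epsilon^2}+\frac{X_0}{2\epsilon}\Big)+a^2\Big(\frac{3\beta_0A}{4\epsilon^3}-\frac{A\Gamma_1+4\beta_0X_0}{16\epsilon^2}+\frac{X_1}{4\epsilon}\Big). \tag{5}
$$

Here $X_n=\frac12\Gamma_n[B-i\pi(C_1+C_2-C_0)]+G_n$, and $\Gamma=a\Gamma_0+a^2\Gamma_1$ is the cusp anomalous dimension. We form $H_c=H_c^{(0)}+aH_c^{(1)}+a^2H_c^{(2)}$, and likewise $H'_c$, from the finite amplitude $\lim_{\epsilon\to0}Z_c^{-1}{\cal M}_c$. Both functions satisfy

$$
\frac{dH_c}{d\ln\mu^2}=\Big(\frac12\Gamma B+G\Big)H_c . \tag{6}
$$

The loop-induced processes $\gamma^*\gamma\to gg$ and $\gamma^*g\to gg$ first contribute at NNLO. Their one-loop amplitudes are finite [18], and we call the squares $H_{\gamma\to gg}$ and $H_{g\to gg}$.

### 3.2 Real Corrections

#### 3.2.1 The Slicing Weight

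Let $r_i=p_{Ti}/E_T$, and let $\phi_{ij}\in[0,\pi]$ be the difference in azimuth between the outgoing partons $i$ and $j$. For a small angle $\Delta$ we define

$$
w=4\sum_{i<j}r_ir_j\,\theta(\phi_{ij}-\pi+\Delta) \tag{7}
$$

and split the cross section exactly:

$$
\sigma[O]=\sigma[wO]+\sigma_3(\Delta),\qquad \sigma_3(\Delta)=\sigma[(1-w)O]. \tag{8}
$$

The weight is unchanged by a collinear splitting and by the addition of a parton with $p_T=0$, so it is infrared safe. For $\Delta<\pi/3$, no three partons can be pairwise back to back in the sense of (7). The Motzkin-Straus inequality [19] states that $\sum_{\rm edges}r_ir_j\le\frac14$ for a graph without triangles if $r_i\ge0$ and $\sum r_i=1$. Hence $0\le w\le1$.

We next show that $1-w$ vanishes in all two-jet limits. Take any plane containing the collision axis, measure the azimuths $\phi_i$ from it, and put $m=\sum_ir_i|\sin\phi_i|$. Let $r_+$ and $r_-$ be the fractions of $E_T$ within $\Delta/2$ of $\phi=0$ and of $\phi=\pi$, and let $\bar r=1-r_+-r_-$.

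The partons counted in $\bar r$ have $|\sin\phi_i|\ge\sin(\Delta/2)$, so $\bar r\le m/\sin(\Delta/2)$. Momentum conservation, $\sum r_i\cos\phi_i=0$, together with $1-|\cos\phi|\le|\sin\phi|$, gives $|r_+-r_-|\le\bar r+m$. Every pair with one parton from each of the two groups contributes to (7), so $w\ge4r_+r_-=(1-\bar r)^2-(r_+-r_-)^2$. It follows that

$$
0\le1-w\le2\bar r(1+m)+m^2\le\frac{5m}{\sin(\Delta/2)}. \tag{9}
$$

All terms with two-parton kinematics have $m=0$ for their own plane, and they drop out of $\sigma_3$. These include the two-loop amplitudes and the two-loop collinear counterterms. In any soft or collinear limit that leaves two jets, $m$ vanishes like a power while the matrix elements diverge only logarithmically. Such limits therefore produce no poles. The singularities that leave three jets cancel in the usual way, since $(1-w)O$ is infrared safe.

At NNLO, $\sigma_3$ is thus an ordinary three-jet cross section of NLO. Its amplitudes are known [20], and it can be integrated in four dimensions by any NLO method [21]. It takes the place of the three-body term of [1].

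#### 3.2.2 Factorization and Soft Corrections

It remains to calculate $\sigma[wO]$ for $\Delta\to0$. We use the soft and collinear factorization of QCD amplitudes through relative order $\alpha_s^2$ [22]. There is only one incoming coloured direction, so space-like splittings do not violate this factorization [23].

If three or more jets are resolved, the step function in (7) selects a slice of their phase space of width $\Delta$. The terms that survive as $\Delta\to0$ come from regions in which every parton is soft, or is collinear to one of the Born momenta with a relative transverse momentum of order $\Delta p_T$.

In these regions $O$ takes its Born value and $E_T=2p_T$. Soft partons and partons collinear to the photon have $r_i={\cal O}(\Delta)$. Only pairs with $i$ in jet 1 and $j$ in jet 2 remain in (7). For them $4r_ir_j=z_iz_j$, where $z_i$ is the momentum fraction of the parton in its jet.

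Now consider momentum components normal to the event plane. Let $K_0$, $K_1$, $K_2$ and $K_s$ be those of the photon remnant, the two jets and the soft radiation. They add up to zero. Parton $i$ has the normal component $z_iK_1+\kappa_i$, where $\kappa_i$ is measured relative to its jet, and similarly for $j$. Hence

$$
p_T(\pi-\phi_{ij})=\Big|\frac{\kappa_i}{z_i}+\frac{\kappa_j}{z_j}-K_0-K_s\Big| \tag{10}
$$

at leading power. The Fourier representation of the step function gives

$$
w=\int_{-\infty}^{\infty}\frac{db}{\pi b}\sin(b\Delta p_T)\Big(\sum_{i\in1}z_ie^{ib\kappa_i/z_i}\Big)\Big(\sum_{j\in2}z_je^{ib\kappa_j/z_j}\Big)e^{-ibK_0}\,e^{-ibK_s}. \tag{11}
$$

Each factor refers to one sector, so the sectors can be integrated separately, as in [11]. The first two factors give the energy-weighted integrals of the TMD fragmentation functions. The third gives the TMD distribution of $c$ in the photon, and the last gives a soft function $S$. In all of them the impact parameter $\vec b$ is normal to the event plane.

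The quark sectors conserve helicity. The spin matrix of a gluon sector is built from the unit tensor and $\vec b$, so it is diagonal in the basis $(\parallel,\perp)$. Half the sum of its eigenvalues multiplies $H_c$. Half their difference, which we mark by a prime, multiplies $H'_c$.

We regulate rapidity divergences by the factor $\exp(-b_0E/\nu)$, where $E$ is the radiated energy, $b_0=2e^{-\gamma_E}$ and $\nu\to\infty$ [24]. Independent soft emissions exponentiate. Correlated double emission and one-loop single emission are sums over pairs of legs, with one function for all pairs [22]. The only further term carries $f^{abc}T_0^aT_1^bT_2^c$, which vanishes by colour conservation.

Let $n_i=p_i/E_i$. The soft measurement depends on a single complex vector $\xi$, with time component proportional to $1/\nu$ and space component $\vec b$. By Lorentz and rescaling invariance, the function for the pair $(i,j)$ depends only on $\xi^2$ and $(n_i\cdot\xi)(n_j\cdot\xi)/n_i\cdot n_j$. Since $\vec b$ is orthogonal to all $\vec n_i$, the directions enter only through $\nu^2n_{ij}$, where $n_{ij}=n_i\cdot n_j/2$. We recover the dipole formula of [11],

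$$
\ln S=-\sum_{i<j}T_i\cdot T_j\;\Sigma(b,\mu,\nu^2n_{ij})+{\cal O}(a^3). \tag{12}
$$

Here $\exp(C\,\Sigma)$ is the standard TMD soft function for two back-to-back partons of charge $C$. The function $\Sigma$ is linear in $\ln\nu^2$ [24]. Using $-2T_i\cdot T_j=C_i+C_j-C_k$, where $k$ is the third leg, we find

$$
\ln S=\sum_i\frac{C_i}{2}\,\Sigma\Big(b,\mu,\nu^2\frac{n_{ij}n_{ik}}{n_{jk}}\Big). \tag{13}
$$

The collinear function of leg $i$ depends on $\nu$ only through $\nu/2E_i$. Combined with its share of (13), it becomes the $\nu$-independent TMD function ${\cal K}_i$ at the Collins-Soper scale $4E_i^2n_{ij}n_{ik}/n_{jk}$. This scale is $\Omega_i$ of (3). No separate soft function is left.

Put $\mu_b=b_0/|b|$, $L=\ln(\mu^2/\mu_b^2)$ and $a_b=a(\mu_b)=a+\beta_0La^2$. The functions ${\cal K}_i$ obey [25, 26]

$$
\frac{d\ln{\cal K}_i}{d\ln\mu^2}=\frac{C_i\Gamma}{2}\ln\frac{\mu^2}{\Omega_i}-\gamma^i,\qquad \frac{\partial\ln{\cal K}_i}{\partial\ln\Omega_i}\Big|_{\mu=\mu_b}=-C_i\,d_R\,a_b^2 . \tag{14}
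$$

At $\mu^2=\Omega_i=\mu_b^2$ they equal $\exp[C_i(-\zeta_2a_b+\frac12c_Sa_b^2)]$ times a collinear boundary value, which is given in the next two subsections. The constants $d_R$ and $c_S$ are listed in the appendix. We evolve first in $\Omega_i$ and then in $\mu$. The three boundary values are then multiplied by $e^{{\cal E}_c}$, where

$$
{\cal E}_c=A\Big(\frac{c_S}{2}a_b^2-\zeta_2a_b\Big)-d_Ra_b^2(B+AL)-\int_0^Ld\ell\,\Big[\frac{\Gamma}{2}(B+A\ell)+G\Big]. \tag{15}
$$

Under the integral the coupling is $a+\beta_0\ell a^2$. Expanding ${\cal E}_c=a{\cal E}^{(1)}+a^2{\cal E}^{(2)}$ gives

$$
\begin{aligned}
{\cal E}^{(1)}={}&-A(L^2+\zeta_2)-(2B+G_0)L,\\
{\cal E}^{(2)}={}&-\tfrac23\beta_0AL^3-\big[\beta_0(B+\tfrac12G_0)+\tfrac14A\Gamma_1\big]L^2\\
&-\big[\tfrac12B\Gamma_1+G_1+A(d_R+\beta_0\zeta_2)\big]L-Bd_R+\tfrac12Ac_S .
\end{aligned} \tag{16}
$$

#### 3.2.3 Final State Corrections

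The boundary values for the two jets are the energy correlation jet functions

$$
J_{q,g}=1+a_bj^{(1)}_{q,g}+a_b^2j^{(2)}_{q,g},\qquad J'_g=a_bj'^{(1)}_g+a_b^2j'^{(2)}_g . \tag{17}
$$

All these constants are known exactly [13, 25, 26] and are listed in the appendix. They do not depend on the jet algorithm, which enters only through $O$.

We fix the sign of $J'_g$ in our convention at one loop. Let $\psi$ be the angle between the polarization of a gluon and the plane in which it splits. Summed over fragments, the splitting functions contain the term $2z(1-z)(C_A-N_F)\cos2\psi$. For polarization in the event plane, $\int d^2\kappa\,e^{i\vec b\cdot\vec\kappa/z}\cos2\psi/(\pi\kappa^2)=1$. Integration with $2a\,z\,dz$ then gives $j'^{(1)}_g=(C_A-N_F)/3$, which has the same sign as in [13].

The soft and final state corrections combine into

$$
U_\gamma=e^{{\cal E}_\gamma}J_q^2,\qquad U_g=e^{{\cal E}_g}J_q^2,\qquad U_q=e^{{\cal E}_q}J_qJ_g,\qquad U'_q=e^{{\cal E}_q}J_qJ'_g . \tag{18}
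$$

We write $U_c=1+aU_c^{(1)}+a^2U_c^{(2)}$.

#### 3.2.4 Photon Initial State Corrections

The real photon either enters the hard process intact or leaves a collinear remnant. In the first case $c=\gamma$, and the boundary value is $\delta(1-x)$. In the second case it is a quark or gluon TMD operator taken between photon states. The expansion of this operator at small $b$ contains the photon as well as the partons:

$$
F_c=f_c(\mu_b)+\sum_j\big(a_bI^{(1)}_{cj}+a_b^2I^{(2)}_{cj}\big)\otimes f_j(\mu_b)+a_e\big(I^{(0)}_{c\gamma}+a_bI^{(1)}_{c\gamma}\big). \tag{19}
$$

For $F'_g$ the first term is absent and the coefficients are primed. The $I^{(n)}_{cj}$ and $I'^{(n)}_{gj}$ are the scale-independent coefficients defined in eq. (2.39) of [25] and eq. (2.20) of [26].

The point-like coefficients, unlike the full cross section, do follow from the gluon case by a change of colour factors. This device is familiar from mixed QCD-QED corrections [27]. A transversely polarized external boson does not couple to the light-like Wilson line of the operator. The photon graphs are therefore those gluon graphs in which both external bosons attach to one quark line.

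At two loops, such a graph has the averaged colour factor $T_FC_F$ or $T_F(C_F-C_A/2)$ for an external gluon. For an external photon both factors become $N_qC_F$, where $N_q=N_Ce_q^2$. All other non-vanishing gluon graphs carry $C_A$ and no $C_F$.

The subtractions follow the same rule. The operator renormalization and the soft factor depend only on $c$, and the collinear poles come from the same graphs. The terms with $\beta_0$, which are absent for a photon, contain no $C_F$. With $N_\Sigma$ the sum of $N_q$ over the $N_F$ flavours, we obtain

$$
I^{(1)}_{q\gamma}=C_FN_q\,I^{(2)}_{qg}\big|_{C_FT_F},\qquad I^{(1)}_{g\gamma}=C_FN_\Sigma\,I^{(2)}_{gg}\big|_{C_FT_FN_F}, \tag{20}
$$

and likewise for $I'^{(1)}_{g\gamma}$. The bar selects the coefficient of the colour factor shown.

To express (19) through the distributions at the scale $\mu$, we solve (2). In matrix notation, with $P_\gamma$ the vector $P_{c\gamma}$,

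$$
\begin{aligned}
f(\mu_b)={}&f-L\big[(aP^{(0)}+a^2P^{(1)})\otimes f+a_e(P^{(0)}_\gamma+aP^{(1)}_\gamma)\big]\\
&+\tfrac12L^2\big[a^2(P^{(0)}\otimes P^{(0)}-\beta_0P^{(0)})\otimes f+a\,a_eP^{(0)}\otimes P^{(0)}_\gamma\big].
\end{aligned} \tag{21}
$$

This gives $F=R+a_e(D^{(0)}+aD^{(1)})$ and $F'=R'+a_ea\,D'^{(1)}$. The resolved parts are

$$
\begin{aligned}
R={}&f+a\big(I^{(1)}-LP^{(0)}\big)\otimes f+a^2\Big[I^{(2)}+L\big(\beta_0I^{(1)}-I^{(1)}\otimes P^{(0)}-P^{(1)}\big)\\
&+\tfrac12L^2\big(P^{(0)}\otimes P^{(0)}-\beta_0P^{(0)}\big)\Big]\otimes f,\\
R'={}&aI'^{(1)}\otimes f+a^2\Big[I'^{(2)}+L\big(\beta_0I'^{(1)}-I'^{(1)}\otimes P^{(0)}\big)\Big]\otimes f .
\end{aligned} \tag{22}
$$

The direct parts are

$$
\begin{aligned}
D^{(0)}&=I^{(0)}_\gamma-LP^{(0)}_\gamma,\\
D^{(1)}&=I^{(1)}_\gamma-L\big(P^{(1)}_\gamma+I^{(1)}\otimes P^{(0)}_\gamma\big)+\tfrac12L^2\,P^{(0)}\otimes P^{(0)}_\gamma,\\
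D'^{(1)}&=I'^{(1)}_\gamma-L\,I'^{(1)}\otimes P^{(0)}_\gamma .
\end{aligned} \tag{23}
$$

Every function in (23) is written out in the appendix.

The channels $c=\gamma$ and $c=q$ meet where the remnant antiquark is soft, that is for $1-x\lesssim\Delta$. A single soft quark causes no singularity, and accordingly the functions (23) grow at most logarithmically as $x\to1$. The overlap therefore vanishes with $\Delta$, and the channels can be added.

### 3.3 Finite Next-to-Next-to-Leading Order Cross Section

Collecting all factors, the integrand at fixed $b$ is

$$
\begin{aligned}
W={}&\delta(1-x)\big[H_\gamma U_\gamma+H_{\gamma\to gg}\big]+\sum_{c=q,\bar q}F_c\big[H_cU_q+H'_cU'_q\big]\\
&+U_g\big[H_gF_g+H'_gF'_g\big]+f_gH_{g\to gg}.
\end{aligned} \tag{24}
$$

Through NNLO this is a polynomial of degree four in $L$. The remaining integral in (11), which we denote by angular brackets, follows from the generating function

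$$
\langle e^{\eta L}\rangle=\frac2\pi\int_0^\infty\frac{db}{b}\sin(b\Delta p_T)\,e^{\eta L}=e^{\eta(\lambda+2\gamma_E)}\,\Gamma(1+2\eta)\frac{\sin\pi\eta}{\pi\eta},\qquad \lambda=\ln\frac{\mu^2}{4\Delta^2p_T^2}. \tag{25}
$$

Here $|\eta|<\frac12$, and $\Gamma$ is Euler's function. The logarithm of the right-hand side is $\lambda\eta+\zeta_2\eta^2-\frac83\zeta_3\eta^3+\frac72\zeta_4\eta^4+\dots$, so that

$$
\begin{aligned}
\langle L\rangle&=\lambda, &\langle L^3\rangle&=\lambda^3+6\zeta_2\lambda-16\zeta_3,\\
\langle L^2\rangle&=\lambda^2+2\zeta_2,\qquad &\langle L^4\rangle&=\lambda^4+12\zeta_2\lambda^2-64\zeta_3\lambda+114\zeta_4 .
\end{aligned} \tag{26}
$$

Let $d\Phi$ be the Born phase space of the tagged lepton and the two partons, including flux and symmetry factors. For every observable of section 2.1 we arrive at

$$
\boxed{\;\sigma^{\rm NNLO}[O]=\lim_{\Delta\to0}\big[\sigma_2(\Delta)+\sigma_3(\Delta)\big],\qquad \sigma_2(\Delta)=\int dy\,f_{\gamma/e}(y)\int dx\int d\Phi\;O\,\langle W\rangle\;} \tag{27}
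$$

with $W$ expanded to NNLO. This is the main result. The terms dropped at finite $\Delta$ are power corrections, as in any slicing method. Power counting puts them at order $\Delta\ln^n\Delta$ for smooth $O$. We have not computed their coefficients.

The direct component is obtained by setting $f_j=0$. Its new term, of order $\alpha^2\alpha_s^2$, is

$$
\begin{aligned}
W^{(2)}_{\rm dir}={}&\delta(1-x)\Big\{a^2\big[H^{(2)}_\gamma+H^{(1)}_\gamma U^{(1)}_\gamma+H^{(0)}_\gamma U^{(2)}_\gamma\big]+H_{\gamma\to gg}\Big\}\\
&+a_ea\sum_{c=q,\bar q}\Big\{H_c^{(0)}D_c^{(1)}+\big[H_c^{(1)}+H_c^{(0)}U_q^{(1)}+H_c'^{(0)}j_g'^{(1)}\big]D_c^{(0)}\Big\}\\
&+a_ea\big[H_g^{(0)}D_g^{(1)}+H_g'^{(0)}D_g'^{(1)}\big].
\end{aligned} \tag{28}
$$

Products must be multiplied out before (26) is applied. The last line describes the point-like gluon in the photon and its linear polarization, and it has no counterpart at NLO. For $\mu^2=s$, the factors in the first line are

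$$
\begin{aligned}
\langle U^{(1)}_\gamma\rangle={}&C_F\big(-2\lambda^2+6\lambda+8-22\zeta_2\big),\\
\langle U^{(2)}_\gamma\rangle={}&C_F^2\Big[2\lambda^4-12\lambda^3+(2+60\zeta_2)\lambda^2+(51-204\zeta_2-80\zeta_3)\lambda\\
&\qquad+\tfrac{331}{12}-132\zeta_2+44\zeta_3+933\zeta_4\Big]\\
&+C_FC_A\Big[-\tfrac{44}{9}\lambda^3-\big(\tfrac{35}{9}-4\zeta_2\big)\lambda^2+\big(35-\tfrac{220}{3}\zeta_2-24\zeta_3\big)\lambda\\
&\qquad+\tfrac{23653}{324}-\tfrac{1339}{9}\zeta_2+\tfrac{994}{9}\zeta_3+20\zeta_4\Big]\\
&+C_FN_F\Big[\tfrac89\lambda^3+\tfrac29\lambda^2-\big(6-\tfrac{40}{3}\zeta_2\big)\lambda-\tfrac{1997}{162}+\tfrac{202}{9}\zeta_2-\tfrac{76}{9}\zeta_3\Big].
\end{aligned} \tag{29}
$$

## 4 Checks of the Analytical Results

We abbreviate $\bar x=1-x$ and $p(x)=x^2+\bar x^2$.

### 4.1 Comparison with the NLO Result

At NLO, $\sigma[wO]$ can also be calculated with the invariant mass cut of [1], without any TMD function. We set $\mu^2=s$, place the cut at $y_ss$ with $y_s\ll\Delta^2$, and write $Y=\ln y_s$. Below the cut, $w=1$. In units of $aC_FH^{(0)}_\gamma$ there are three real contributions.

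The first is the final state term of [1]. After $\overline{\rm MS}$ subtraction of its poles it equals $14-6Y-4Y^2-14\zeta_2$.

This term corresponds to cutting each partial fraction of the eikonal factor only in its own singular invariant. The second contribution comes from the strips in which only the other invariant is below the cut. It equals $8\int_0^1dv\,\ln(1+v)/v=4\zeta_2$.

The third comes from the region where both invariants exceed the cut. Let $z$ be the momentum fraction of the gluon, and let $\vartheta$ be its azimuth about the jet, measured from the normal to the event plane. With $\rho=\Delta^2p_T^2/(s\cos^2\vartheta)$, integration over the relative transverse momentum in both hemispheres gives

$$
\begin{aligned}
&4\int_{y_s}^1dz\,\frac{1+\bar z^2}{z}\Big[\bar z\ln\frac{\min(z^2,\bar z^2\rho)}{z\bar z\,y_s}+z\ln\frac{z\rho}{\bar z\,y_s}\Big]\\
&\qquad=4Y^2+6Y-2\ln^2\rho-6\ln\rho-6-8\zeta_2
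\end{aligned} \tag{30}
$$

up to power corrections. The averages of $\ln\rho$ and $\ln^2\rho$ over $\vartheta$ are $-\lambda$ and $\lambda^2+2\zeta_2$. The three contributions add up to $-2\lambda^2+6\lambda+8-22\zeta_2$. The cut $y_s$ has cancelled, and the sum agrees with (29).

After factorization, the photon initial state term of [1] is proportional to $p(x)\ln(\kappa_{\max}^2/\mu^2)+2x\bar x$. Here $\kappa_{\max}$ is the largest transverse momentum of the remnant. Our weight replaces $\kappa^2_{\max}$ by $\Delta^2p_T^2/\cos^2\vartheta$. Averaging over $\vartheta$ gives $2x\bar x-\lambda p(x)$, which is $\langle D_q^{(0)}\rangle/2N_q$.

### 4.2 Pole Terms and Two-Loop Constants

The new photon-to-gluon singularities must be exactly those that are absorbed into the parton distributions. At order $a_ea$ and $L=0$, this requires the bare gluon functions to have the poles

$$
\frac{(P^{(0)}\otimes P^{(0)}_\gamma)_g}{2\epsilon^2}-\frac1\epsilon\Big[\frac12P^{(1)}_{g\gamma}+(I^{(1)}\otimes P^{(0)}_\gamma)_g\Big]\qquad\text{and}\qquad-\frac1\epsilon(I'^{(1)}\otimes P^{(0)}_\gamma)_g . \tag{31}
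$$

With the convolutions of the appendix, and in units of $C_FN_\Sigma$, the first expression is

$$
\begin{aligned}
&\frac1{\epsilon^2}\Big[8(1+x)\ln x+\frac{4\bar x(4+7x+4x^2)}{3x}\Big]\\
&+\frac1\epsilon\Big[4(1+x)\ln^2x+4(3+x)\ln x-\frac{8\bar x(1-8x+x^2)}{3x}\Big].
\end{aligned}
$$

The second is $[16\bar x(x^2-2x-2)/(3x)-16\ln x]/\epsilon$. Both agree with the $C_FT_FN_F$ poles of the bare two-loop functions in eq. (2.10) of [26].

To test the first line of (28), we replace $H_\gamma/H^{(0)}_\gamma$ by the squared quark form factor. At $\mu^2=s$ its coefficients are $C_F(14\zeta_2-16)$ and [28]

$$
\begin{aligned}
&C_F^2\big(\tfrac{511}{4}-166\zeta_2-60\zeta_3+201\zeta_4\big)+C_FC_A\big(-\tfrac{51157}{324}+\tfrac{1061}{9}\zeta_2+\tfrac{626}{9}\zeta_3-16\zeta_4\big)\\
&+C_FN_F\big(\tfrac{4085}{162}-\tfrac{182}{9}\zeta_2+\tfrac49\zeta_3\big).
\end{aligned}
$$

We also replace (26) by the rule for a cut on a two-dimensional momentum: $L\to\lambda$, $L^2\to\lambda^2$, $L^3\to\lambda^3-4\zeta_3$ and $L^4\to\lambda^4-16\zeta_3\lambda$. The outcome must be twice the integrated back-to-back energy correlation in $e^+e^-$ annihilation. From (A.4) we find the two-loop constant

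$$
\begin{aligned}
&C_F^2\big(\tfrac{82}{3}+98\zeta_2-160\zeta_3+96\zeta_4\big)+C_FC_A\big(-\tfrac{764}{9}-\tfrac{208}{9}\zeta_2+\tfrac{364}{3}\zeta_3-16\zeta_4\big)\\
&+C_FN_F\big(\tfrac{116}{9}+\tfrac{16}{9}\zeta_2+\tfrac83\zeta_3\big).
\end{aligned}
$$

This constant and all logarithmic terms agree with eq. (2.27) of [13].

### 4.3 Scale Dependence

At fixed $b$ we have $dL/d\ln\mu^2=1$, $dB/d\ln\mu^2=-A$ and $da/d\ln\mu^2=-\beta_0a^2$. Differentiating (16) gives

$$
\frac{d{\cal E}_c}{d\ln\mu^2}=-a(2B+G_0)-a^2\big(\tfrac12\Gamma_1B+G_1\big), \tag{32}
$$

which cancels (6). The functions (17) and (19) depend on $\mu_b$ only. Hence $\sigma_2$ is independent of $\mu$ through NNLO, for every $\Delta$.

This holds only for the sum of the two components, since the logarithms in (23) compensate the inhomogeneous evolution of the distributions in (22). A separate renormalization scale $\mu_R$ is introduced by re-expanding $a(\mu)$ in $a(\mu_R)$.

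## 5 Summary and Outlook

We have derived the NNLO cross section for jet production in deep inelastic electron-photon scattering. It is one order beyond [1] and includes the dominant direct component. A weight built from the transverse energy-energy correlation splits the cross section into an NLO three-jet term and a two-body term. The latter is a polynomial in $\ln\Delta$ whose coefficients are known analytically. With the point-like terms removed, (24) and (27) also describe dijet production in $ep$ scattering.

We have not carried out the Monte Carlo integrations in (27). The size of the corrections, and the values of $\Delta$ needed in practice, therefore remain to be determined. Resolved virtual photons, which matter for $Q^2\ll p_T^2$, are not included.

The scheme is also suited to the next order, for which the jet constants $j^{(3)}_{q,g}$ [13] and the soft function for two legs [24] are known. In the direct component, the channels with three coloured legs would still be needed only to two loops. One would need in addition the three-loop amplitude for $\gamma^*\gamma\to q\bar q$, the point-like coefficients of order $\alpha\alpha_s^2$, and $\sigma_3$ to one more order.

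## Appendix

### Born Terms and Virtual Corrections

After averaging over the lepton azimuth, only the contractions of the hadron tensor with $-g^{\mu\nu}$ (g-part) and with $p_0^\mu p_0^\nu$ (longitudinal part) are needed. Their couplings and lepton factors are given in [1], and they are the same for $H^{(0)}$ and $H'^{(0)}$. The remaining factors are:

| | g-part | longitudinal part |
|---|---|---|
| $H^{(0)}_\gamma,\ H^{(0)}_g$ | $(t^2+u^2-2Q^2s)/(tu)$ | $s$ |
| $H'^{(0)}_g$ | $-2Q^2s/(tu)$ | $s$ |
| $H^{(0)}_q$ | $-(s^2+t^2-2Q^2u)/(st)$ | $-u/2$ |
| $H'^{(0)}_q$ | $2Q^2u/(st)$ | $0$ |

To obtain the primed entries, write $\hat v=\gamma\cdot v$ and take the gluon polarization $\varepsilon$ normal to the event plane. The amplitude for $c=g$ reduces to

$$
\bar u(p_1)\big[\gamma^\mu\hat p_0\hat\varepsilon/u-\hat\varepsilon\hat p_0\gamma^\mu/t\big]v(p_2). \tag{A.1}
$$

Since $\hat p_0^2=0$, it has no longitudinal part, and its two terms do not interfere in the g-part. The g-part of $H^\perp_g$ is then $(t^2+u^2)/(2tu)$, and crossing gives that of $H^\perp_q$. For $c=q$, in the gauge $\varepsilon\cdot p_0=0$, the contraction with $p_0^\mu$ is $\bar u(p_2)\hat\varepsilon\,u(p_0)$. Its square does not depend on $\varepsilon$.

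The anomalous dimensions [17] are, for $T_F=\frac12$,

$$
\begin{aligned}
\beta_0&=\tfrac{11}{3}C_A-\tfrac23N_F,\qquad \Gamma_0=4,\qquad \Gamma_1=\big(\tfrac{268}{9}-8\zeta_2\big)C_A-\tfrac{40}{9}N_F,\\
\gamma_0^q&=-3C_F,\qquad\gamma_0^g=-\beta_0,\qquad\gamma^\gamma=0,\\
\gamma_1^q&=C_F^2\big(-\tfrac32+12\zeta_2-24\zeta_3\big)+C_FC_A\big(-\tfrac{961}{54}-11\zeta_2+26\zeta_3\big)+C_FN_F\big(\tfrac{65}{27}+2\zeta_2\big),\\
\gamma_1^g&=C_A^2\big(-\tfrac{692}{27}+\tfrac{11}{3}\zeta_2+2\zeta_3\big)+C_AN_F\big(\tfrac{128}{27}-\tfrac23\zeta_2\big)+2C_FN_F .
\end{aligned} \tag{A.2}
$$

### Soft and Final State Corrections

The soft constants [24] and the jet constants [13, 25, 26] are

$$
\begin{aligned}
d_R={}&C_A\big(\tfrac{404}{27}-14\zeta_3\big)-\tfrac{56}{27}N_F,\\
c_S={}&C_A\big(\tfrac{2428}{81}-\tfrac{67}{3}\zeta_2-\tfrac{154}{9}\zeta_3+10\zeta_4\big)+N_F\big(-\tfrac{328}{81}+\tfrac{10}{3}\zeta_2+\tfrac{28}{9}\zeta_3\big),\\
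j_q^{(1)}={}&C_F(4-8\zeta_2),\qquad j_g^{(1)}=C_A\big(\tfrac{65}{18}-8\zeta_2\big)-\tfrac{5}{18}N_F,\qquad j_g'^{(1)}=\tfrac13(C_A-N_F),\\
j_q^{(2)}={}&C_F^2\big(\tfrac{139}{24}-28\zeta_2-74\zeta_3+140\zeta_4\big)+C_FC_A\big(\tfrac{1549}{72}-\tfrac{178}{3}\zeta_2+\tfrac{74}{3}\zeta_3-5\zeta_4\big)\\
&+C_FN_F\big(-\tfrac{149}{36}+\tfrac{28}{3}\zeta_2+\tfrac43\zeta_3\big),\\
j_g^{(2)}={}&C_A^2\big(\tfrac{2269}{81}-\tfrac{727}{9}\zeta_2-\tfrac{176}{3}\zeta_3+135\zeta_4\big)+C_AN_F\big(-\tfrac{145}{162}+\tfrac{85}{9}\zeta_2+\tfrac83\zeta_3\big)\\
&+C_FN_F\big(8\zeta_3-\tfrac{49}{6}\big)-\tfrac{14}{81}N_F^2,\\
j_g'^{(2)}={}&C_A^2\big(\tfrac{107}{27}-\tfrac83\zeta_2\big)+C_AN_F\big(\tfrac83\zeta_2-\tfrac{163}{27}\big)+2C_FN_F+\tfrac{2}{27}N_F^2 .
\end{aligned} \tag{A.3}
$$

Inserting them into (18) at $\mu^2=s$ gives

$$
\begin{aligned}
U^{(1)}_\gamma={}&C_F\big(-2L^2+6L+8-18\zeta_2\big),\\
U^{(2)}_\gamma={}&C_F^2\Big[2L^4-12L^3+(2+36\zeta_2)L^2+(51-132\zeta_2+48\zeta_3)L\\
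&\qquad+\tfrac{331}{12}-136\zeta_2-148\zeta_3+525\zeta_4\Big]\\
&+C_FC_A\Big[-\tfrac{44}{9}L^3-\big(\tfrac{35}{9}-4\zeta_2\big)L^2+(35-44\zeta_2-24\zeta_3)L+\tfrac{23653}{324}-141\zeta_2+\tfrac{290}{9}\zeta_3\Big]\\
&+C_FN_F\Big[\tfrac89L^3+\tfrac29L^2-(6-8\zeta_2)L-\tfrac{1997}{162}+22\zeta_2+\tfrac{52}{9}\zeta_3\Big].
\end{aligned} \tag{A.4}
$$

Eq. (29) follows by (26).

### Photon Initial State Corrections

The one-loop parton coefficients are $I^{(1)}_{qq}=2C_F\bar x$, $I^{(1)}_{qg}=2x\bar x$, $I^{(1)}_{gq}=2C_Fx$, $I^{(1)}_{gg}=0$ and $I'^{(1)}_{gj}=4C_j\bar x/x$. The sign of the last one follows from the term $2C_j(\bar x/x)\cos2\psi$ in the space-like splitting function, by the integral used in section 3.2.3. It agrees with the convention of [26].

The photon splitting functions [29] are, in the normalization of (2),

$$
\begin{aligned}
P^{(0)}_{q\gamma}={}&2N_q\,p(x),\qquad P^{(0)}_{g\gamma}=0,\\
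P^{(1)}_{q\gamma}={}&2C_FN_q\Big\{4-9x-(1-4x)\ln x-(1-2x)\ln^2x+4\ln\bar x\\
&\qquad+p(x)\Big[2\ln^2\frac{\bar x}{x}-4\ln\frac{\bar x}{x}+10-4\zeta_2\Big]\Big\},\\
P^{(1)}_{g\gamma}={}&4C_FN_\Sigma\Big\{\frac{4}{3x}-16+8x+\frac{20}{3}x^2-(6+10x)\ln x-2(1+x)\ln^2x\Big\}.
\end{aligned} \tag{A.5}
$$

The convolutions in (23) include a sum over intermediate quarks and antiquarks. With $P^{(0)}_{qq}=2C_F[(1+x^2)/\bar x]_+$ and $P^{(0)}_{gq}=2C_F(1+\bar x^2)/x$, direct integration gives

$$
\begin{aligned}
(P^{(0)}\otimes P^{(0)}_\gamma)_q&=4C_FN_q\Big[2p(x)\ln\frac{\bar x}{x}+(1-2x)\ln x+2x-\frac12\Big],\\
(P^{(0)}\otimes P^{(0)}_\gamma)_g&=8C_FN_\Sigma\Big[\frac{4}{3x}+1-x-\frac43x^2+2(1+x)\ln x\Big],\\
(I^{(1)}\otimes P^{(0)}_\gamma)_q&=4C_FN_q\big[x^2+x-2-(1+2x)\ln x\big],\\
(I^{(1)}\otimes P^{(0)}_\gamma)_g&=8C_FN_\Sigma\big[1+x-2x^2+2x\ln x\big],\\
(I'^{(1)}\otimes P^{(0)}_\gamma)_g&=16C_FN_\Sigma\Big[\frac{2}{3x}-x+\frac{x^2}{3}+\ln x\Big].
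\end{aligned} \tag{A.6}
$$

At lowest order $I^{(0)}_{q\gamma}=4N_qx\bar x$ and $I^{(0)}_{g\gamma}=I'^{(0)}_{g\gamma}=0$. Applying (20) to the results of [25, 26] yields

$$
\begin{aligned}
I^{(1)}_{q\gamma}={}&C_FN_q\Big\{4p(x)\Big[S_{1,2}(x)-{\rm Li}_3(x)+\ln x\,{\rm Li}_2(x)+\tfrac12\ln^2x\ln\bar x-\tfrac16\ln^3\bar x+7\zeta_3\Big]\\
&\quad-\tfrac13(1-2x+4x^2)\ln^3x+\tfrac12(1+12x-8x^2)\ln^2x+(8+15x-8x^2)\ln x\\
&\quad+4x\bar x\big(\ln^2\bar x-2\ln x\ln\bar x-2\zeta_2\big)-2x(3-4x)\ln\bar x-13+75x-72x^2\Big\},\\
I^{(1)}_{g\gamma}={}&C_FN_\Sigma\Big\{\tfrac43(1+x)\ln^3x+2(3+x)\ln^2x+24(1+x)\ln x-\frac{8\bar x(1-23x+x^2)}{3x}\Big\},\\
I'^{(1)}_{g\gamma}={}&C_FN_\Sigma\Big\{\frac{16\bar x^3}{x}-8\ln^2x\Big\},
\end{aligned} \tag{A.7}
$$

where $S_{1,2}(x)=\frac12\int_0^xdv\,\ln^2(1-v)/v$. The antiquark functions equal the quark functions.
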